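\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{problem}{Problem}
\newtheorem{issue}{Obstacle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{myclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\medskip\par}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Root}{\textsc{Root}}
\newcommand{\WRoot}{\textsc{Weighted Root}}

\begin{document}

\title{Tree Roots from Incomplete Data: Two Complexity Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To recognize a $k$-leaf power is to reconstruct a tree when every pair of species is labelled ``close'' or ``far''. This can be done in polynomial time for every fixed $k$. We ask which kinds of distance information still allow an efficient reconstruction when the data are incomplete, and we answer this question in two models.

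For unweighted trees of unbounded degree, we consider every finite set of constraints, of any arity, that depend only on distances up to a fixed bound. We give an explicit and decidable condition under which one simple algorithm solves the problem. We prove that the problem is NP-complete whenever the condition fails.

For trees with real edge lengths, we consider every finite family of allowed distance sets, each a finite union of intervals. The problem is trivial if the sets have a common element, and NP-complete otherwise.

As a byproduct, the sandwich problem is NP-hard for every graph class between the $3$-leaf powers and the chordal graphs.
\end{abstract}

\section{Introduction}

Distance-based phylogenetics looks for a tree that agrees with the measured dissimilarities between species. Since measurements are coarse, Nishimura, Ragde and Thilikos~\cite{NRT02} proposed to keep one bit per pair. A graph is a \emph{$k$-leaf power} if its vertices are the leaves of some tree and its edges are the pairs at distance at most $k$. Allowing the vertices to be internal nodes gives the \emph{$k$-Steiner powers}. Allowing real edge lengths gives the \emph{leaf powers} and, with two thresholds, the \emph{pairwise compatibility graphs}.

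The recognition of these classes is now well understood. Ducoffe~\cite{Duc19} gave a polynomial-time algorithm for $4$-Steiner powers and $6$-leaf powers, and Lafond~\cite{Laf23} for $k$-leaf powers with any fixed $k$. Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN26} proved that recognizing leaf powers or pairwise compatibility graphs is NP-complete.

These results assume that every pair of species has been compared. Without this assumption we obtain the \emph{sandwich problem}~\cite{GKS95}: given mandatory edges and forbidden edges, find a graph of the class that respects both.

\begin{maintheorem}\label{thm:sandwich}
The sandwich problem is NP-hard for every class of chordal graphs that contains all $3$-leaf powers. This includes the $k$-leaf powers and the $k$-Steiner powers, for every $k\ge3$.
\end{maintheorem}

One may hope that other kinds of data behave better, such as exact short distances, several thresholds, or statements about more than two species. Our main contribution settles this for all such data at once. Call a relation on leaves \emph{local} if it depends only on the pairwise distances truncated at some constant. For a finite set $\Gamma$ of local relations, $\Root(\Gamma)$ asks whether some unweighted tree satisfies a given list of constraints from $\Gamma$.

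\begin{maintheorem}\label{thm:unweighted}
Let $\Gamma$ be a finite set of local relations. If $\Gamma$ is \emph{flat} (Definition~\ref{def:flat}), then $\Root(\Gamma)$ can be solved in polynomial time, and a tree can be output when one exists. Otherwise, $\Root(\Gamma)$ is NP-complete. Flatness is decidable.
\end{maintheorem}

Informally, a flat language can enforce only three features of a pair of species: whether they coincide, whether they are siblings, and the parity of their distance. For instance, completing a partial matrix of leaf distances is polynomial if the known entries belong to $\{4,5\}$, and NP-complete if they belong to $\{3,4\}$ or to $\{4,6\}$.

With real edge lengths we obtain a classification of the pairwise constraints. Here each compared pair must have its distance in a prescribed member of a fixed family $\mathcal D$.

\begin{maintheorem}\label{thm:weighted}
Let $\mathcal D$ be a finite family of nonempty subsets of $(0,\infty)$, each a finite union of intervals with rational ends. If the members of $\mathcal D$ have a common element, then every feasible instance of $\WRoot(\mathcal D)$ is solved by a star. Otherwise, $\WRoot(\mathcal D)$ is NP-complete.
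\end{maintheorem}

The intervals may be open, closed, half-open, unbounded or single points. So the theorem covers every fixed system of thresholds, exact values and error bars.

Several individual problems of this kind were known to be hard. They include the chordal~\cite{BFW92,Ste92} and strongly chordal~\cite{FFKS07} sandwich problems. Farach, Kannan and Warnow~\cite{FKW95} proved that the sandwich and completion problems for tree metrics are NP-complete when the numbers are part of the input, while they are polynomial for ultrametrics.

Complete classifications are known for constraints on the topology of a rooted tree~\cite{BJP17} and for distance constraints on the integers~\cite{BMM18}. The closest work is by Pieper~\cite{Pie26}, who proves a dichotomy for the relations that are first-order definable in the infinite regular tree of a fixed \emph{finite} degree. That result does not cover leaf roots or Steiner roots, whose degrees are unbounded, nor does it cover edge lengths. Unbounded degree was also the central difficulty for recognition~\cite{EpH20,Laf23}.

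\subsection{The difficulties of a general classification}

Hardness is easy to prove once the language can express ``close'' and ``much farther''. Indeed, we can then force two paths of the tree to be disjoint. The work lies in understanding the languages that do not visibly do so.

\begin{itemize}[label=-]
\item If degrees are bounded, then a language whose solutions fit in a ball of fixed radius defines a finite-domain problem. In our setting even a ball of radius one is infinite.

\begin{issue}\label{obs:1}
Describe the local languages that cannot force two species to be far apart.
\end{issue}

\item With real lengths, it may be impossible to force large distances even though the problem is hard. For instance, every leaf power has a root in which all the distances are arbitrarily close to the threshold. Moreover, the allowed sets can interleave many times.

\begin{issue}\label{obs:2}
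Extract a single threshold from two arbitrary disjoint sets of distances.
\end{issue}
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the definitions and the algorithm. In Section~\ref{sec:gap} we prove a gap version of Theorem~\ref{thm:sandwich}, which is used in both dichotomies. Section~\ref{sec:weighted} overcomes Obstacle~\ref{obs:2} and proves Theorem~\ref{thm:weighted}.

In Section~\ref{sec:core} we associate a \emph{core} with every local language. In Section~\ref{sec:structure} we overcome Obstacle~\ref{obs:1}: by a theorem of Baldwin and Shelah, either the problem is NP-hard or the core has one of six shapes. Section~\ref{sec:nested} treats the languages on these shapes, and Section~\ref{sec:flat} completes the proof of Theorem~\ref{thm:unweighted}.

\section{Preliminaries}\label{sec:prelim}

Unweighted trees are assumed to have an internal node. Two leaves are \emph{siblings} if they have the same neighbour, which we call their parent. Any four points of a tree satisfy the \emph{four-point inequality}
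\[
\dist(x,y)+\dist(z,w)\le\max\{\dist(x,z)+\dist(y,w),\ \dist(x,w)+\dist(y,z)\}.
\]

\subsection{Problems considered}

A relation $R$ on leaves is \emph{$q$-local} if whether $(x_1,\dots,x_r)\in R$ depends only on the numbers $\min\{\dist(x_i,x_j),q\}$. A \emph{language} $\Gamma$ is a finite set of such relations. We fix an even $q\ge4$ that works for all of them.

\begin{problem}[$\Root(\Gamma)$]
\emph{Input:} a set $V$ of species and a list of constraints $R(v_1,\dots,v_r)$ with $R\in\Gamma$.
\emph{Question:} is there a map from $V$ to the leaves of an unweighted tree that satisfies all the constraints?
\end{problem}

The map need not be injective. To require distinct leaves, restrict each relation to its tuples of distinct leaves; species that still share a leaf can then be split into siblings. To allow species at internal nodes, hang a leaf from each node and use $\max\{\dist-2,0\}$ as the distance.

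\begin{problem}[$\WRoot(\mathcal D)$]
\emph{Input:} a set $V$ of species and a list of constraints $\dist(u,v)\in D$ with $D\in\mathcal D$.
\emph{Question:} is there a map from $V$ to the nodes of a tree with positive real edge lengths that satisfies all the constraints?
\end{problem}

Both problems are in NP. In the first one, pruning the tree and shortening its long paths leaves $O(q|V|)$ nodes. In the second one, we guess the topology and one interval per constraint, and we solve a system of linear inequalities.

\subsection{Tool-kit: definable relations}

A \emph{formula} is a conjunction of constraints and equalities in which some variables are existentially quantified. The relations given by formulas are called \emph{definable}. Adding finitely many definable relations to a language does not change its complexity, since each new constraint can be replaced by its formula. For binary relations, $A\circ B$ denotes $\exists z\,(A(x,z)\wedge B(z,y))$, and $A^j$ is the $j$-fold composition.

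\begin{theorem}[Schaefer~\cite{Sch78}]\label{thm:schaefer}
If $S\subseteq\{0,1\}^r$ is closed under complementation and is not affine, then the constraint satisfaction problem for $\{S,\neq\}$ is NP-hard.
\end{theorem}

Indeed, $\neq$ excludes all of Schaefer's tractable cases except the affine and bijunctive ones. A bijunctive relation is the conjunction of its binary projections, and these are affine if they are closed under complementation.

\begin{theorem}[Bodirsky and K\'ara~\cite{BK08}]\label{thm:BK}
Consider finitely many relations on $\mathbb N$ that are invariant under all permutations. Their constraint satisfaction problem is NP-hard, unless some constant map or some injective map $\mathbb N^2\to\mathbb N$, applied coordinatewise, preserves all of them.
\end{theorem}

The next statement is a standard iteration of Ramsey's theorem and its bipartite version.

\begin{lemma}\label{lem:ramsey}
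For all $k,m,r$ there is an $M$ with the following property. If the pairs of leaves of the complete $M$-ary tree of height $k$ are $m$-coloured, then in some complete $r$-ary subtree of height $k$ the colour of a pair depends only on the height of its least common ancestor. If we colour the pairs of leaves of two such trees together, then we can obtain this in both trees, with one colour on all the pairs between the two subtrees.
\end{lemma}

\subsection{Highlights of the algorithm}\label{sec:algo}

\paragraph{Nested spaces.}
For $b\in\{1,2\}$ and $h\ge0$, let $N(b,h)=\{0,\dots,b-1\}\times\mathbb N^h$. The first coordinate of a point is its \emph{side}. The \emph{level} $\delta(x,y)$ is the least $i$ such that $x$ and $y$ agree outside their last $i$ coordinates. So $\delta$ is an ultrametric, and level $h+1$ means opposite sides.

Two tuples with the same matrix of levels are related by a permutation that preserves levels. Hence we identify a relation that depends only on levels with a set of matrices. We write $\bar\alpha=\min\{\alpha,h\}$, entrywise.

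For three level matrices, define $\alpha\oplus\beta\oplus\gamma$ entry by entry. The result is $h+1$ if an odd number of the three entries equal $h+1$, and it is $\max\{\bar\alpha,\bar\beta,\bar\gamma\}$ otherwise. This is again a level matrix: the vectors of sides are added modulo $2$, and the truncated levels are maximized. In particular,
\begin{equation}\label{eq:aab}
\alpha\oplus\alpha\oplus\beta\ \text{ has the sides of $\beta$ and the truncated matrix }\max\{\bar\alpha,\bar\beta\}.
\end{equation}

\paragraph{Outlines and templates.}
The \emph{outline} of two leaves of a tree is $0$ if they are equal, $1$ if they are at distance two, $2$ if they are at a larger even distance, and $3$ if their distance is odd. The outlines of a tuple of leaves form a level matrix of $N(2,2)$. For a local relation $R$, let $R^\oplus$ be the closure under $\oplus$ of the outline matrices of its tuples.

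A \emph{template} is a tuple $(a_0,e_0,a_1,e_1,c)$ of integers in $\{0,\dots,q\}$ such that $a_\sigma\le e_\sigma$ are even for $\sigma\in\{0,1\}$, and either all five numbers are zero or
\[
2c\ge\max\{e_0,2\}+\max\{e_1,2\}.
\]
It prescribes distances between the points of $N(2,2)$: $a_\sigma$ at level $1$ in side $\sigma$, $e_\sigma$ at level $2$ in side $\sigma$, and $c$ at level $3$.

On any finite set, these distances are realized by leaves of a tree. This is clear for the zero template. Otherwise, take one root per side. If $e_\sigma=0$, send the whole side to one leaf adjacent to its root. If $e_\sigma>0$, attach to the root a path of length $(e_\sigma-a_\sigma)/2$ for each class of $\delta\le1$, and continue it with one path of length $a_\sigma/2$ for each point of the class. Finally, join the roots by a path of the length that makes the cross distances equal to $c$.

\begin{definition}\label{def:flat}
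A language $\Gamma$ is \emph{flat} if some template has the following property. For every $R\in\Gamma$ and every tuple of $N(2,2)$ whose matrix is in $R^\oplus$, the distances that the template prescribes on this tuple satisfy $R$.
\end{definition}

For example, $\{\dist\le k,\ \dist>k\}$ is not flat for $k\ge3$, because both relations contain the outline $3$. For $k=2$ it is flat, with template $(2,4,2,4,4)$. A language of exact distances, all at least $3$, is flat if and only if it has at most one even value and at most one odd value, with the even one smaller when both occur.

For a flat language, the algorithm is as follows. Step~S.1 is in the spirit of the ultrametric algorithm of~\cite{FKW95}.

\begin{enumerate}[label=\textbf{S.\arabic*},start=0]
\item (\emph{Initialization.}) Keep a symmetric matrix $\mu$ on $V$. Initially it is $0$ on the diagonal and $2$ elsewhere.
\item (\emph{Propagation.}) Repeat the following two rules until $\mu$ no longer changes.
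\begin{itemize}
\item Lower $\mu(x,z)$ to $\max\{\mu(x,y),\mu(y,z)\}$ if this value is smaller.
\item For a constraint $R(\bar v)$, let $R_\mu$ be the set of $\alpha\in R^\oplus$ with $\bar\alpha\le\mu$ on $\bar v$. Reject if it is empty. Otherwise, lower $\mu$ on $\bar v$ to $\max_{\alpha\in R_\mu}\bar\alpha$.
\end{itemize}
\item (\emph{Choice of the sides.}) Find $\sigma:V\to\{0,1\}$ such that $\sigma(x)=\sigma(y)$ whenever $\mu(x,y)<2$, and such that for each constraint, $\sigma(\bar v)$ is the side vector of a tuple with matrix in $R_\mu$. Reject if there is no such $\sigma$.
\item (\emph{Output.}) The pair $(\mu,\sigma)$ places $V$ in $N(2,2)$. Output the tree given by the template.
\end{enumerate}

\section{A gap version of the sandwich problem}\label{sec:gap}

We view trees as topological spaces. The following construction adapts Opatrny's reduction for betweenness~\cite{Opa79} and Steel's use of two anchor species~\cite{Ste92}. For our purposes it is essential that the positive instances fit on a path of bounded length.

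\begin{lemma}\label{lem:gap}
For every fixed $\ell\ge2$, given a graph $(V,E)$ and a set $F$ of pairs of vertices, it is NP-hard to distinguish between the following two cases.
\begin{itemize}
\item[(Yes)] There is a map $p:V\to\{0,\dots,19\ell\}$ with $|p(u)-p(v)|\le1$ on $E$ and $|p(u)-p(v)|\ge\ell$ on $F$.
\item[(No)] No forest has nonempty connected subsets $(T_v)_{v\in V}$ that intersect for the pairs of $E$ and are disjoint for the pairs of $F$.
\end{itemize}
\end{lemma}

\begin{proof}
We reduce from the $2$-colouring of a $3$-uniform hypergraph $H$, in two phases.

\emph{Phase 1: a problem on the line.} We create an item $o$, one item per vertex of $H$, and two items $y_e,z_e$ per hyperedge $e=\{x_1,x_2,x_3\}$. A condition $A|B$ asks that the sets of items $A$ and $B$ be placed on a line with disjoint convex hulls. We impose $\{x\}|\{o\}$ for every vertex $x$, and for every hyperedge we impose
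\[
\{x_2,z_e\}|\{o\},\qquad \{x_1,y_e\}|\{z_e\},\quad \{z_e,y_e\}|\{x_1\},\qquad \{y_e,o\}|\{x_3\},\quad\{x_3,o\}|\{y_e\}.
\]
These say that $z_e$ and $x_2$ are on the same side of $o$, that $y_e$ is strictly between $x_1$ and $z_e$, and that $o$ is strictly between $y_e$ and $x_3$. So if $x_1$ and $x_2$ are on the same side of $o$, then $x_3$ is on the other side. Hence a placement gives a $2$-colouring.

Conversely, given a $2$-colouring, put $o$ at $0$, the vertices at $\pm2$, and $z_e$ at $2x_2$. Put $y_e$ at $3x_1/2$ if $x_1$ and $x_2$ have the same colour, and at $-x_3/2$ otherwise. This is a placement in $\{-4,\dots,4\}$.

\emph{Phase 2: the graph.} We create \emph{terminals} $s,t$, and two terminals $i^-,i^+$ per item $i$. Each condition $A|B$ gives a \emph{separation} between the terminals of $A$ and those of $B$. Each item also gives the separation $\{s,i^-\}|\{i^+,t\}$. For every separation $X|Y$, we join one terminal of $X$ to the others by new paths of length $19\ell$, and we do the same for $Y$. This yields two disjoint connected vertex sets, and all the pairs between them are put in $F$.

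Suppose that $H$ is $2$-colourable. Set $p(s)=0$ and $p(t)=19\ell$. If item $i$ is placed at $j$, set $p(i^-)=(2j+9)\ell$ and $p(i^+)=(2j+10)\ell$. In each separation the two hulls are at least $\ell$ apart. Each new path can be mapped inside the hull of its ends, so we are in case (Yes).

Now suppose that subsets $T_v$ exist. We may assume that the forest is a tree. For each terminal $v$, choose a point of $T_v$, and let $\pi(v)$ be its projection on the path $P$ between the points chosen for $s$ and $t$. The two parts of any separation lie in disjoint connected sets. Applied to $\{s,i^-\}|\{i^+,t\}$, this gives $\pi(i^-)\neq\pi(i^+)$. So a connected set that contains the terminals of some items also contains the subpath of $P$ spanned by their projections. Therefore $i\mapsto\pi(i^-)$ is a placement on $P$, and $H$ is $2$-colourable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
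Take $\ell=2$. In case (Yes), hanging each $v$ from node $p(v)$ of a path gives a $3$-leaf power that contains $E$ and avoids $F$. In case (No), no chordal graph does so, because chordal graphs are intersection graphs of subtrees~\cite{Gav74}.
\end{proof}

\section{Weighted roots}\label{sec:weighted}

In this section a binary relation is a subset of $[0,\infty)$. It is definable if it is the set of values of $\dist(x,y)$ over the solutions of some instance. Such a set can be used as a constraint, because a witnessing tree can be glued along the $xy$-path. Every definable set is a finite union of intervals, one for each choice of a topology and of an interval per constraint.

If $p\in A$ and $p'\in B$, then $A\circ B$ contains $[\,|p-p'|,\,p+p'\,]$. So for $b=\sup A$ we have $[0,2b)\subseteq A^2\subseteq[0,2b]$. We write $A<B$ if every element of $A$ is smaller than every element of $B$.

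\subsection{Untangling two sets of distances}

Our main gadget converts ``some pair is far'' into ``this pair is close''. A related use of complete joins appears in~\cite{DLN26}.

\begin{lemma}\label{lem:cap}
Let $P$ be definable and let $Z$ be an instance. Add two species $x,y$ whose distances to all the species of $Z$ must be in $P$, and let $I$ be the resulting set of values of $\dist(x,y)$.
\begin{enumerate}
\item If $r\in I$, then $r+t\le p+p'$ for some $p,p'\in P$, where $t$ is the largest distance between species in some solution of $Z$.
\item If $Z$ has a solution with all its species at distance $t/2$ from one point, then $[0,2p-t]\subseteq I$ for every $p\in P$ with $2p\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is the four-point inequality for $x,y$ and a farthest pair of $Z$. For the second, put $x$ and $y$ on a new branch at distance $p-t/2$ from the central point. Their two paths can split at any depth.
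\end{proof}

\begin{lemma}\label{lem:untangle}
Let $P,Q\subseteq(0,\infty)$ be nonempty, disjoint and definable. Then there are nonempty definable sets $A<B$ with $\sup A>0$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_k$ be a longest sequence that alternates between $P$ and $Q$. We use induction on $k$. If $k=2$, then $P<Q$ or $Q<P$ and we are done. Otherwise assume $t_k\in Q$, by symmetry. Let $Q^+$ be the set of elements of $Q$ that exceed all of $P$. By maximality, every alternating sequence of length $k$ that ends in $Q$ ends in $Q^+$. Put $b=\sup P$ and $a=\inf Q^+$.

\begin{myclaim}
There is a definable interval $I$ of positive length that contains $0$ and avoids $Q^+$.
\end{myclaim}

\begin{proofclaim}
Suppose first that $a\ge2b$. Apply Lemma~\ref{lem:cap} where $Z$ is a single $P$-constraint. Then $I$ is an interval from $0$ to $2b-\inf P$, with or without its right end. Its elements are smaller than $2b$, because $0\notin P$.

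Now suppose that $a<2b$. The species of $Z$ are the leaves of a complete $M$-ary tree of height $k$, for a large $M$. A pair whose least common ancestor has height $i$ is constrained by the one of $P,Q$ that contains $t_i$. For every $t\in Q^+$, the ultrametric with values $t_1,\dots,t_{k-1},t$ is a solution as in the second item of Lemma~\ref{lem:cap}.

Consider any solution of $Z$. Colour each pair by the maximal interval of $P$ or $Q$ that contains its distance. By Lemma~\ref{lem:ramsey}, in some binary subtree all the pairs of height $i$ have the same colour $J_i$. The intervals $J_i$ and $J_{i+1}$ are disjoint. Apply the four-point inequality to two pairs of height $i$ that meet at height $i+1$. It excludes $J_{i+1}<J_i$, so $J_1<\dots<J_k$. Hence $J_k\subseteq Q^+$, and the solution has a distance in $Q^+$.

By Lemma~\ref{lem:cap}, $I$ is an interval from $0$ to $2b-a$. Every $r\in I$ satisfies $r\le p+p'-t<p$ for some $p,p'\in P$ and $t\in Q^+$. So $r\notin Q^+$.
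\end{proofclaim}

If $I\cap Q=\emptyset$, take $A=I$ and $B=Q$. Otherwise, replace $Q$ by $Q\cap I$. Since this set avoids $Q^+$, every alternating sequence for the new pair extends to a longer one for the old pair. So $k$ has decreased.
\end{proof}

\subsection{One threshold is enough}

\begin{lemma}\label{lem:threshold}
If there are nonempty definable sets $A<B$ with $\sup A>0$, then $\WRoot(\mathcal D)$ is NP-hard.
\end{lemma}

\begin{proof}
As long as $A^2<B$, replace $A$ by $A^2$. This stops, because $\sup A$ doubles each time. At the end there are $u\in A$ and $w\in B$ with $u<w\le2u$. Put $b=\sup A$ and $a=\inf B$.

\medskip\noindent\textbf{Case $a>b$.}
Consider species $x_0,\dots,x_n$ with $\dist(x_i,x_{i+1})\in A$ and $\dist(x_i,x_{i+2})\in B$. This is feasible on a caterpillar with spine edges of length $w-u$ and pendant paths of length $u-w/2$.

We use a standard local-to-global argument: every solution satisfies $d_{i+1}\ge d_i+a-b$ for $i\ge1$, where $d_i=\dist(x_0,x_i)$. This is clear for $i=1$. For $i\ge2$, the four-point inequality gives $d_i+a\le\max\{d_{i-1},d_{i+1}\}+b$, and $d_{i-1}<d_i$ by induction. So for large $n$, the values of $d_n$ form a nonempty definable set $B'$ with $t:=\inf B'\ge95b$.

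Let $j$ be the largest integer with $t-2jb>2b$, and put $B''=B'\circ A^{2j}$. All the elements of $B''$ exceed $2b$. Since $t-2jb\le4b$, we also have $(4b,t]\subseteq B''$.

Apply Lemma~\ref{lem:gap} with $\ell=5$, and constrain $E$ by $A^2$ and $F$ by $B''$. In case (Yes), putting $v$ at position $b\cdot p(v)$ on a path gives a solution. Conversely, in any solution the closed balls of radius $b$ around the species exclude case (No).

\medskip\noindent\textbf{Case $a=b$.}
Apply Lemma~\ref{lem:cap} with $P=A$, where $Z$ is a single $B$-constraint. It defines exactly $I=[0,b)$.

We also need a definable $B'\subseteq(b,\infty)$ that contains $(b,b+\eta)$ for some $\eta>0$. If $b\notin B$, take $B'=B$. Otherwise, let $B'$ be the set of values of $\dist(x,y)$ subject to
\[
\dist(x,z),\ \dist(y,z')\in B,\qquad \dist(x,z'),\ \dist(y,z),\ \dist(z,z')\in I.
\]
The four-point inequality forces $\dist(x,y)+\dist(z,z')\ge2b$, and so $\dist(x,y)>b$. Every $r\in(b,2b)$ is attained by putting $x,z',z,y$ at positions $0,\,r-b,\,b,\,r$ on a path.

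Apply Lemma~\ref{lem:gap} with $\ell=2$, and constrain $E$ by $I$ and $F$ by $B'$. In case (Yes), hang $v$ from position $\varepsilon p(v)$ of a path by an edge of length $b/2-3\varepsilon/4$. Distinct species $v,v'$ are then at distance $b+\varepsilon(|p(v)-p(v')|-3/2)$. This is a solution for small $\varepsilon$. Conversely, in any solution the open balls of radius $b/2$ exclude case (No).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose that $t$ belongs to all the members of $\mathcal D$. An instance with a constraint between a species and itself is infeasible. Every other instance is solved by a star with edges of length $t/2$.

Otherwise, take a maximal subfamily with a nonempty intersection $P$, and a member $Q$ outside this subfamily. Lemmas~\ref{lem:untangle} and~\ref{lem:threshold} apply.
\end{proof}

\section{The core of a local language}\label{sec:core}

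From now on, trees are unweighted and $\Gamma$ is a fixed language. We follow~\cite{BMM18,Pie26} in passing to a saturated structure. The core constructed below is analogous to the one of~\cite{Bod07}.

Take countably many copies of the tree in which every node has countably infinite degree, and hang countably many leaves from every node. Call this forest $U$, and let $L$ be its set of leaves. Leaves in different trees are at distance $\infty$. Two tuples of $L$ with the same distance matrix are related by an automorphism of $U$.

Every finite tree embeds in $U$. Conversely, by locality, a finite tuple of $L$ can be moved into a single tree while preserving any finitely many local relations. So an instance is feasible if and only if it has a solution in $L$. We write $\gap(x,y)$ for the distance between the parents of $x$ and $y$, and we note the following fact.
\begin{equation}\label{eq:chain}
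\parbox{.85\textwidth}{For $1\le s\le\infty$, any two leaves with a finite even gap are joined by a sequence of leaves that has an even number of steps, each of gap $s$.}
\end{equation}
Indeed, two leaves with gap $0$ or $2$ are both at gap $s$ from some third leaf.

\subsection{Types}

\begin{lemma}\label{lem:local}
Every definable relation is local. Moreover, let $\bar a$ be a tuple of $L$. If every finite subset of a family of formulas $\varphi(\bar a,\bar z)$ has a solution $\bar z$ in $L$, then so does the whole family.
\end{lemma}

\begin{proof}
We show that projecting out one coordinate of a $q$-local relation gives a $4q$-local one. Let $\bar x$ and $\bar y$ have the same distances truncated at $4q$, and let $z\in L$. We need a $z'$ such that $\bar xz$ and $\bar yz'$ have the same distances truncated at $q$.

If $z$ is at distance at least $q$ from all of $\bar x$, take $z'$ in an unused tree. Otherwise, say $\dist(z,x_1)<q$, and let $J=\{j:\dist(x_1,x_j)<2q\}$. Some automorphism maps $x_j$ to $y_j$ for all $j\in J$. Let $z'$ be the image of $z$. For $j\notin J$, both $\dist(z,x_j)$ and $\dist(z',y_j)$ exceed $q$.

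For the second statement, enumerate the family and let $\bar z_n$ satisfy its first $n$ formulas. Along a subsequence, each distance in $\bar a\bar z_n$ is constant or tends to infinity. The limit matrix is realized in $L$ by using several trees. After an automorphism, it is realized by a tuple $\bar a\bar z$. By locality, this tuple satisfies every formula.
\end{proof}

The \emph{type} of a tuple is the set of formulas that it satisfies. We write $\bar a\to\bar b$, and call $\bar b$ an \emph{image} of $\bar a$, if the type of $\bar a$ is contained in that of $\bar b$. Lemma~\ref{lem:local} gives the following extension property.
\begin{equation}\label{eq:ext}
\text{If }\bar a\to\bar b,\text{ then for every }\bar c\text{ there is a }\bar d\text{ with }\bar a\bar c\to\bar b\bar d.
\end{equation}
A tuple is \emph{maximal} if it has the same type as all its images. By Zorn's lemma and Lemma~\ref{lem:local}, every tuple has a maximal image. By~\eqref{eq:ext}, any tuple formed from entries of a maximal tuple is maximal.

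\begin{lemma}\label{lem:core}
There is a set $C\subseteq L$, called the \emph{core}, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item Every tuple of $C$ is maximal.
\item Let $\bar a'\to\bar a$, where $\bar a$ is a possibly empty tuple of $C$. Then for every $\bar b'$ in $L$ there is a $\bar b$ in $C$ with $\bar a'\bar b'\to\bar a\bar b$.
\item Two tuples of $C$ with the same type are related by a permutation of $C$ that preserves types.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $C$ as an increasing union of maximal tuples $\bar c$, and we treat the countably many requirements of (P2) in turn. Let $\bar a$ consist of entries of the current $\bar c$. By~\eqref{eq:ext}, $\bar a'\bar b'\to\bar a\bar b_1$ for some $\bar b_1$. Take a maximal image $\bar c'\bar b_2$ of $\bar c\bar b_1$. Since $\bar c$ is maximal, we have $\bar c'\to\bar c$. So $\bar c'\bar b_2\to\bar c\bar b$ for some $\bar b$. The tuple $\bar c\bar b$ is maximal and meets the requirement. Finally, (P3) follows from (P1) and (P2) by a back-and-forth argument.
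\end{proof}

By (P2), an instance is feasible if and only if it has a solution in $C$. Likewise, the quantifiers of a formula evaluated on a tuple of $C$ can be restricted to $C$. All single leaves have the same type, so the permutations of (P3) are transitive on $C$.

Let $\tau_s$ be the type of two distinct leaves with gap $s$, for $0\le s\le\infty$. By a \emph{pair type} we mean the type of a pair of elements of $C$.

\subsection{Infinitely many pair types}

\begin{proposition}\label{prop:infinite}
If there are infinitely many pair types, then $\Root(\Gamma)$ is NP-hard.
\end{proposition}

\begin{proof}
Let $\tau$ be a pair type other than $\tau_0$, $\tau_\infty$ and the type of an equal pair. Let $t(\tau)$ be the least $s$ with $\tau_s=\tau$. By maximality, every pair of a different type falsifies some formula of $\tau$. Take the conjunction of such formulas for an equal pair, for the gaps below $t(\tau)$, and for the gap $\infty$. It defines a relation whose least gap is $t(\tau)$. By locality, its gaps are bounded.

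The numbers $t(\tau)$ are distinct, so infinitely many of them have the same parity. Hence we can choose two such relations as follows. The relation $A$ has least gap $t_0\ge1$ and largest gap $s$. The relation $B$ has least gap $t\ge114s$, where $t\equiv t_0\pmod 2$.

The relation $A^2$ contains only pairs of gap at most $2s$. It contains all the pairs of even gap at most $2s$, as one sees by branching off at the midpoint. So $A^{2j}$ contains all the pairs of even gap at most $2js$.

Let $j$ be the largest integer with $t-s-2js>2s$, and put $B'=B\circ A\circ A^{2j}$. All the gaps of $B'$ exceed $2s$. On the other hand, $B\circ A$ contains the pairs of gap $t+t_0$, which is even, and $t+t_0-2js\le6s$. So $B'$ contains all the pairs whose gap is even and lies in $[6s,t]$.

Apply Lemma~\ref{lem:gap} with $\ell=3s$, and constrain $E$ by $A^2$ and $F$ by $B'$. In case (Yes), hanging $v$ from node $2p(v)$ of a path gives a solution. Conversely, in any solution the closed balls of radius $s$ around the parents exclude case (No).
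\end{proof}

\section{A structure theorem}\label{sec:structure}

In this section we assume that there are finitely many pair types. By maximality, each of them is then defined on $C$ by a single formula. We call a binary relation on $C$ \emph{invariant} if it is a union of pair types.

\begin{theorem}\label{thm:structure}
The core can be identified with $N(b,h)$, for some $b\in\{1,2\}$ and $h\in\{0,1,2\}$, so that two tuples have the same type if and only if they have the same level matrix.
\end{theorem}

For $x,y\in C$, write $x\approx y$ if $x=y$ or if the type of $(x,y)$ differs from $\tau_s$ for all $1\le s\le\infty$.

\begin{lemma}\label{lem:blocks}
Either $\approx$ is the equality, or it is the relation ``equal or siblings'' and all its classes are infinite. Moreover, an invariant equivalence relation that is not contained in $\approx$ has at most two classes.
\end{lemma}

\begin{proof}
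If $\approx$ is not the equality, then $\tau_0$ is a pair type and it differs from every other $\tau_s$. So $x\approx y$ means $\gap(x,y)=0$. By (P2), any finite set of siblings of $x\in C$ has an image in $C$ that fixes $x$. Its pairs keep the maximal type $\tau_0$, so the class of $x$ is infinite.

Now let $\sim$ be an invariant equivalence relation that contains a pair type $\tau_s$ with $s\ge1$. Take any three elements of $C$. By locality, the formulas that define their pair types also hold for some triple in a single tree. Two leaves of this triple have an even gap, and we join them by a sequence as in~\eqref{eq:chain}.

Take an image in $C$ of the triple together with this sequence. Every step keeps the type $\tau_s$, so the two ends are $\sim$-equivalent. The image of the triple has the same pair types as our three elements. Hence two of these three elements are equivalent.
\end{proof}

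To pass from pairs to arbitrary tuples, we use forking independence; see~\cite{TZ12} for background. In a stable theory, independence is symmetric, and every non-algebraic type has an infinite independent sequence of realizations. Two elements have the same \emph{strong type} if no first-order definable equivalence relation with finitely many classes separates them. The first-order type of an independent tuple is determined by the strong types of its entries.

A theory is \emph{monadically stable} if it stays stable after any expansion by unary predicates. The theory of any forest has this property~\cite{PZ78,AA14}. It is inherited by a structure that is first-order definable on a subset of the forest.

\begin{theorem}[Baldwin and Shelah~\cite{BS85}; see also {\cite[Theorem 1.1]{BL21}}]\label{thm:BS}
In a monadically stable theory, let the tuples $\bar a$ and $\bar b$ be independent, and let $c$ be a single element. Then $\bar ac$ is independent from $\bar b$, or $\bar a$ is independent from $\bar bc$.
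\end{theorem}

This is usually stated over a model. The version over the empty set follows by choosing a model that is independent from $\bar a\bar bc$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We first define the sides.

\begin{myclaim}
There is an invariant partition of $C$ into at most two \emph{sides}, each a union of $\approx$-classes, with the following property. The type of a tuple whose entries lie in distinct $\approx$-classes depends only on the sides of its entries.
\end{myclaim}

\begin{proofclaim}
Suppose first that $\approx$ has finitely many classes. For an even or infinite $s$, there are arbitrarily many leaves that are pairwise at gap $s$. If two inequivalent elements of $C$ had such a gap, then an image of these leaves in $C$ would meet arbitrarily many classes. So inequivalent elements have an odd gap, and there are at most two classes. We take them as the sides. The property holds because a permutation of siblings extends to an automorphism of $U$.

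Now suppose that $\approx$ has infinitely many classes. Equip $C$ with all the definable relations. These relations are local, hence first-order definable in $U$. So the resulting structure is monadically stable. By (P3), its first-order types of pairs are exactly the finitely many pair types. No element is algebraic, because $C$ is infinite and its automorphisms are transitive.

Dependence between two elements is therefore reflexive, symmetric and invariant. By Theorem~\ref{thm:BS} it is also transitive. It has infinitely many classes in a saturated extension, and hence in $C$. By Lemma~\ref{lem:blocks}, it is contained in $\approx$.

So elements in distinct $\approx$-classes are pairwise independent. We show by induction that they are jointly independent. Given $n+1$ of them, with $n\ge2$, apply Theorem~\ref{thm:BS} to $x_1$, to $(x_2,\dots,x_n)$ and to $x_{n+1}$. It splits the elements into two parts that are independent from each other. Each part has at most $n$ elements, so it is independent by induction.

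Finally, there are only finitely many first-order definable binary relations. So having the same strong type is an invariant equivalence relation with finitely many classes. It is not contained in $\approx$, and so it has at most two classes, which we take as the sides. If the $\approx$-classes are infinite, then some pair of type $\tau_0$ lies within one side, and hence all of them do. The property follows from independence.
\end{proofclaim}

By transitivity, if there are two sides, then some permutation that preserves types exchanges them. So the sides and the $\approx$-classes identify $C$ with some $N(b,h)$. Here $h$ counts one if there are infinitely many $\approx$-classes, and one if these classes are infinite. Since both partitions are invariant, the type of a tuple determines its level matrix.

Conversely, take two tuples with the same level matrix. After exchanging the sides if necessary, corresponding entries lie on the same side. Choose one position for each $\approx$-class that the tuples meet. By the claim and (P3), we may assume that the tuples agree in these positions. They now differ by a permutation of siblings, so they have the same type.
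\end{proof}

\section{Languages on nested spaces}\label{sec:nested}

The existence of a dichotomy on a nested space is known~\cite{BW12,BMPP19,Bodor22}. We need an explicit form of it, so we give a direct proof.

\begin{proposition}\label{prop:nested}
Consider finitely many relations on $N(b,h)$ that depend only on levels, and assume that every relation $\delta(x,y)=i$ is definable from them. Then their constraint satisfaction problem is NP-hard, or every definable relation is closed under $\oplus$.
\end{proposition}

\begin{proof}
For $i\le h$, the relation $\delta\le i$ is definable: compose $\delta=i$ with itself. We prove three claims, each of which holds unless we obtain an NP-hardness reduction. The \emph{partition} of a tuple is the partition of its positions by side.

\begin{myclaim}\label{cl:affine}
The side vectors of a definable relation $R$ form an affine set.
\end{myclaim}

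\begin{proofclaim}
Assume $b=2$. Composing each coordinate of $R$ with $\delta\le h$ gives a relation that depends only on the sides. The relation $\delta=h+1$ says that two sides differ. So Theorem~\ref{thm:schaefer} applies.
\end{proofclaim}

\begin{myclaim}\label{cl:sides}
Let $R$ be definable, let $\alpha,\beta\in R$, and let $x,y$ be two positions. Then some $\gamma\in R$ has the partition of $\alpha$ and satisfies $\bar\gamma(x,y)\ge\bar\beta(x,y)$.
\end{myclaim}

\begin{proofclaim}
Suppose not, and let $i=\bar\beta(x,y)$. Then $\alpha(x,y)<i$. Take three copies of $R$ in which $(x,y)$ is respectively $(z_0,z_1)$, $(z_1,z_2)$ and $(z_2,z_3)$, all the other variables being distinct. Add the constraint $\delta(z_0,z_3)=i$.

There are three points $u,v,w$ with $\delta(u,v)=\delta(v,w)=\beta(x,y)$ and $\delta(u,w)=i$. Split any one of them into two points at level $\alpha(x,y)$, and extend the three consecutive pairs to tuples of $R$. This gives a solution in which a prescribed copy has matrix $\alpha$ and the two other copies have matrix $\beta$.

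By Claim~\ref{cl:affine}, the sum of the side vectors of these three solutions is the side vector of a solution. In that solution every copy has the partition of $\alpha$. So all three steps have level less than $i$, which contradicts $\delta(z_0,z_3)=i$.
\end{proofclaim}

\begin{myclaim}\label{cl:max}
If all the tuples of a nonempty definable relation have the same partition, then the relation contains the entrywise maximum of its matrices.
\end{myclaim}

\begin{proofclaim}
For $1\le i,j\le h$, an \emph{$(i,j)$-conflict} is a definable relation $Q(x,y,u,v)$ with a single partition, in which the maxima of $\delta(x,y)$ and $\delta(u,v)$ are $i$ and $j$, but no tuple attains both. Suppose that there is no conflict. Then we can fix the entries to their maxima one at a time without lowering any other maximum, and the claim follows. We show that a conflict implies NP-hardness.

An $(i,j)$-conflict $Q$ gives the following $(i,i)$-conflict on $(x,y,x',y')$:
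\[
\exists u,v,w\quad Q(x,y,u,v)\ \wedge\ Q(x',y',w,v)\ \wedge\ \delta(u,w)=j.
\]
Indeed, one of $\delta(u,v)$ and $\delta(w,v)$ equals $j$, so the two maxima are not attained together. Each of them is attained: if $\delta(u,v)<j$, choose $w$ at level $j$ from $u$ and $v$, and extend $(w,v)$ to a tuple of $Q$. In the same way, $Q$ gives a $(j,j)$-conflict.

So let $i$ be the largest level that occurs in a conflict, and let $Q$ be an $(i,i)$-conflict. Let $m$ be the maximum of $\delta(x,u)$ on $Q$. If $m>i$, we may assume that $\delta(x,u)=m$ throughout $Q$. This is automatic for $m=h+1$. For $m\le h$, imposing it lowers neither maximum, because $m$ occurs in no conflict.

Call the classes of $\delta\le i$ \emph{blocks}, and the classes of $\delta\le i-1$ \emph{cells}. After composing each coordinate with $\delta\le i-1$, the relation $Q$ depends only on cells.

\emph{Case $m\le i$.} On the cells of one block, $Q$ and $\delta=i$ are invariant under all permutations, and the latter relation is the disequality. No constant map preserves the disequality. No injective binary map preserves $Q$, since it would combine two tuples into one that attains both maxima. We can confine all the variables to one block, so Theorem~\ref{thm:BK} gives NP-hardness.

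\emph{Case $m>i$.} Fix two blocks at level $m$. Take $x,y$ in the first block and $u,v$ in the second. If exactly one of these two pairs lies within a cell, then $(x,y,u,v)\in Q$.

We reduce from \textsc{3-Sat}. For each variable $X$, take $u_X,v_X,w_X$ with $\delta(u_X,w_X)=i$. The pairs $(u_X,v_X)$ and $(w_X,v_X)$ represent $X$ and $\neg X$. For each clause, take $z_0,\dots,z_3$ with $\delta(z_0,z_3)=i$. For $r=1,2,3$, impose $Q$ on $(z_{r-1},z_r)$ followed by the pair of the $r$-th literal.

In a solution, call a literal true if its pair lies within a cell. Opposite literals are not both true. In each clause some step has level $i$, and then the corresponding literal is true.

Conversely, take a satisfying assignment. Put the variable gadgets in the second block, so that exactly the pairs of the true literals lie within a cell. Put the clause gadgets in the first block, moving to a fresh cell exactly at the true literals. This is a solution.
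\end{proofclaim}

Now let $R$ be definable, let $\alpha,\beta,\gamma\in R$, and put $\varepsilon=\alpha\oplus\beta\oplus\gamma$. Obtain $R_1$ from $R$ by imposing $\delta(x,y)\le\varepsilon(x,y)$ whenever $\varepsilon(x,y)<h$. It still contains $\alpha,\beta,\gamma$. Obtain $R_2$ from $R_1$ by imposing the partition of $\varepsilon$. By Claim~\ref{cl:affine}, $R_2$ is nonempty. By Claim~\ref{cl:sides} applied to $R_1$, the entrywise maximum of $R_2$ is $\varepsilon$. By Claim~\ref{cl:max}, $\varepsilon\in R$.
\end{proof}

\section{Flat languages}\label{sec:flat}

\subsection{Correctness of the algorithm}

\begin{proposition}\label{prop:algo}
If $\Gamma$ is flat, then the algorithm of Section~\ref{sec:algo} solves $\Root(\Gamma)$ in polynomial time. Moreover, flatness is decidable.
\end{proposition}

\begin{proof}
Each entry of $\mu$ is lowered at most twice. Each set $R_\mu$ is closed under $\oplus$, so its side vectors form an affine set. Hence Step~S.2 is a linear system modulo $2$, and the running time is polynomial.

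Suppose that the instance has a solution. Its outlines, truncated at $2$, stay at most $\mu$ under both rules. So its outline matrix on each constraint belongs to $R_\mu$, and the bipartition of the tree solves Step~S.2. Hence the algorithm does not reject.

Conversely, suppose that the algorithm does not reject. Then $\mu$ satisfies the ultrametric inequality, and $(\mu,\sigma)$ describes a map to $N(2,2)$. Consider a constraint $R(\bar v)$. At the end of Step~S.1, $\mu$ equals $\max_{\alpha\in R_\mu}\bar\alpha$ on $\bar v$. By~\eqref{eq:aab}, this maximum occurs in $R_\mu$ together with each side vector of $R_\mu$, and in particular with $\sigma(\bar v)$. So the level matrix of $\bar v$ is in $R^\oplus$. By flatness, the output tree satisfies the constraint.

To decide flatness, we compute the outline matrices of each relation by enumerating trees of bounded size. This suffices because a path of length at least $q+2$, whose inner nodes have degree two, can be shortened by two without changing the outlines or the truncated distances. We then close under $\oplus$ and try the finitely many templates.
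\end{proof}

\subsection{All other languages are hard}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
By Proposition~\ref{prop:algo}, it remains to show that $\Gamma$ is flat or $\Root(\Gamma)$ is NP-hard. By Proposition~\ref{prop:infinite}, Theorem~\ref{thm:structure} and Proposition~\ref{prop:nested}, we may assume that $C=N(b,h)$ and that every definable relation on $C$ is closed under $\oplus$. We construct a template.

Let $L_0$ be the set of leaves of one tree of $U$, and let $o(x,y)$ denote the outline. With $o$ as its level function, $L_0$ is a copy of $N(2,2)$.

\medskip\noindent\emph{Phase 1: a canonical image in the core.}
For $x,y\in L_0$, let $\nu(x,y)$ be the largest truncated level of an image of $(x,y)$ in $C$. Consider a tuple of $L_0$. Its images in $C$ form an intersection of definable relations, so their matrices are closed under $\oplus$. By (P2), each entry of $\nu$ is attained by one of these images. By~\eqref{eq:aab}, a single image attains all the entries, and we call it a \emph{best} image.

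It follows that each relation $\nu\le i$ is an equivalence relation on $L_0$ that depends only on distances. By~\eqref{eq:chain}, it is one of $o\le0$, $o\le1$, $o\le2$ and $o\le3$. So $\nu=\lambda\circ o$ for some nondecreasing function $\lambda$ with $\lambda(0)=0$.

We claim that $\lambda(2)=\lambda(3)=h$. This is clear if $h=0$. Otherwise, $C$ has three points pairwise at level $h$. By locality, three leaves of $L_0$ pairwise satisfy the formula that defines this level. Two of them have an even distance, and the claim follows.

Suppose that $b=2$. No three points of $C$ are pairwise at level $h+1$. So the pairs at this level have type $\tau_s$ for some finite odd $s$. By~\eqref{eq:chain}, any two leaves of $L_0$ are joined by steps of gap $s$, and the number of steps has the parity of their distance. Every image of the two leaves in $C$ extends to these steps, by (P2). So it puts them on opposite sides if and only if their distance is odd.

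In all cases, the level matrix of a best image is $\Lambda\circ o$, where
\[
\Lambda(0)=0,\qquad\Lambda(1)=\lambda(1),\qquad\Lambda(2)=h,\qquad\Lambda(3)=h+b-1.
\]
Hence, for $R\in\Gamma$, the function $\Lambda$ maps the outline matrices of $R$ to level matrices of $R$ on $C$. By the definition of $\oplus$, the function $\Lambda$ commutes with it. So $\Lambda$ maps all of $R^\oplus$ to level matrices of $R$ on $C$.

\medskip\noindent\emph{Phase 2: extracting the template.}
Let $X\subseteq L_0$ consist of $M$ classes of $M$ siblings on each side, for a large $M$. Let $f:X\to C$ give a best image. By Phase~1, $f$ maps every tuple of $X$ whose outline matrix is in $R^\oplus$ into $R$.

Colour each pair of $X$ by $\min\{\dist(f(x),f(y)),q\}$. Apply Lemma~\ref{lem:ramsey}, with $r$ at least $3$ and at least the arity of every relation of $\Gamma$. On the resulting subset, the colour is some $a_\sigma$ at level $1$ in side $\sigma$, some $e_\sigma$ at level $2$ in side $\sigma$, and some $c$ at level $3$. We check that these numbers form a template.
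\begin{itemize}
\item The numbers $a_\sigma$ and $e_\sigma$ are even. Indeed, $q$ is even, and three leaves cannot be pairwise at odd distances.
\item We have $a_\sigma\le e_\sigma$, by the four-point inequality.
\item If $c=0$, then all the images coincide. If $c=q$, then the required inequality is trivial.
\item Let $0<c<q$. On each side, take two images at distance at least $\max\{e_\sigma,2\}$. If $e_\sigma=0$, take instead the unique image and a new sibling of it. The four cross distances equal $c$, so the four-point inequality gives $2c\ge\max\{e_0,2\}+\max\{e_1,2\}$.
\end{itemize}
Every tuple of $N(2,2)$ of length at most $r$ has a copy in our subset, with the same levels and sides. Since the relations of $\Gamma$ are $q$-local, this template shows that $\Gamma$ is flat.
\end{proof}

\section{Conclusion}

The polynomial-time algorithms for $k$-leaf powers and $k$-Steiner powers depend in an essential way on the data being complete. Unless $\mathrm P=\mathrm{NP}$, no other fixed choice of local constraints avoids this: with missing data, the tractable languages enforce nothing beyond equalities, siblings and parity.

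For weighted trees, our classification covers pairwise constraints only. The proof of Theorem~\ref{thm:weighted} also shows that threshold constraints of any arity are NP-hard as soon as they define two nonempty disjoint sets of positive distances. We do not know whether every other such language reduces to equality constraints on a star. The argument of Section~\ref{sec:structure} does not apply there, because thresholds on real lengths can define linear orders, and so stability is lost.

Rooted trees are another natural direction. There, the local languages include all the distance constraint problems over the integers with successor~\cite{BMM18}, so more tractable cases must occur.

\end{document}
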